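\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SET}{\mathbf{Set}}
\newcommand{\KFrlf}{\mathbf{KFr}_{lf}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\Fam}{\mathbf{Fam}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rel}[1]{\mathsf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Exactness, Simplicial Sets and Oligomorphic Groups\\ in Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Profinite modal algebras are dual to locally finite Kripke frames, and above \textbf{S4} only five logics with the finite model property make this dual category Barr exact. We show that, without transitivity, exactness is abundant. Simplicial sets, nominal sets, and the continuous actions of the automorphism group of any $G$-finite $\omega$-categorical structure are each equivalent to the category of all locally finite Kripke frames of a normal logic with finitely many modalities. We determine exactly which presheaf toposes on Eilenberg--Zilber categories, and which toposes of actions of $G$-finite groups, arise in this way. After a zero is adjoined to the group, one modality suffices, and the logic can be taken above $\mathbf{KT}+\Box\Box p\to\Box\Box\Box p$.
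\end{abstract}

\section{Introduction}

Duality lets us study a modal logic through a category of geometric objects, and one may ask how closely such a category can resemble the category of sets. For Kripke frames and p-morphisms the first impression is discouraging, as there is not even a terminal object. De Berardinis and Ghilardi~\cite{DG1} found a subcategory that behaves much better. The \emph{locally finite} frames of a logic $L$ form a locally finitely presentable category $\KFrlf(L)$, which is comonadic over $\SET$ and dual to the profinite $L$-algebras. They left two problems: to understand the exactness of these categories, and to identify the essentially algebraic theories of which they are the models.

The first problem asks when Kripke frames form a topos, because $\KFrlf(L)$ is a Grothendieck topos as soon as it is Barr exact~\cite{DG2}. The evidence so far suggests that this hardly ever happens. De Berardinis~\cite{D} proved that exactly five logics with the finite model property above \textbf{S4} are exact, and each of the five categories consists of the actions of a finite monoid. Attention has accordingly moved to the weaker notion of almost Barr exactness~\cite{DG2,AD}. As to the second problem, an explicit theory is known for \textbf{S5}~\cite{DG3}.

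We shall see that the picture is entirely different once transitivity is dropped. Call a category \emph{modal} if it is equivalent to $\KFrlf(L)$ for a normal logic $L$ with finitely many modalities. Our main result (Theorem~\ref{thm:main}) shows that a large class of categories of presheaves, each given by an explicit essentially algebraic theory, is modal. It has the following consequences.
\begin{itemize}
\item The topos of presheaves on a skeletal Eilenberg--Zilber category is modal iff there are countably many objects, each with finitely many face and degeneracy operators (Theorem~\ref{thm:EZ}). In particular \emph{simplicial sets are the locally finite Kripke frames of a modal logic}.
\item Suppose that every open subgroup of a topological group $G$ has a smallest open subgroup of finite index. Then the topos of continuous $G$-sets is modal iff $G$ has countably many open subgroups up to conjugacy, each contained in only finitely many subgroups (Theorem~\ref{thm:groups}). This covers nominal sets and, more generally, \emph{every $G$-finite $\omega$-categorical structure}. The assumption on $G$ cannot simply be omitted.
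\item Each of these toposes is realized with a single modality after a small modification (Theorem~\ref{thm:uni}). In the case of groups the logic can be chosen above $\mathbf{KT}+\Box\Box p\to\Box\Box\Box p$. So one step beyond \textbf{S4}, the list of five logics is replaced by a family that contains the whole variety of $G$-finite $\omega$-categorical structures.
\end{itemize}

Let us explain where the difficulty lies. A presheaf is a many-sorted unary algebra, so it can be read as a frame with one modality for each arrow. For simplicial sets this takes infinitely many modalities, and the degeneracies of a single vertex already form an infinite frame. For nominal sets, an infinite orbit has to be represented by a finite frame. Moreover a logic can neither discard p-morphisms nor exclude p-morphic images. Thus \emph{every} p-morphic image of the frame of a simplex must be the frame of a simplicial set, and \emph{every} p-morphism must come from a simplicial map. This separates our problem from the equivalence between chromatic simplicial complexes and epistemic frames in~\cite{GLR}, where the dimension is fixed and the morphisms only preserve the relations. The closest earlier construction is the adjunction between presheaves and frames in~\cite{D}, which yields the exact logics above \textbf{S4}. We too use a nerve--realization adjunction; what is new is the family of frames along which it is taken.

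After reviewing the background, we attach a finite frame to each object of a suitable category and analyze all p-morphisms out of these frames. We then deduce the representation theorem, apply it to presheaves and to group actions, and finally reduce the number of modalities to one. The reader needs elementary category theory, including factorization systems and basic facts on toposes~\cite{J}, and Kripke semantics~\cite{CZ}.

\section{Review of Locally Finite Kripke Frames}

A \emph{$k$-frame} is a set with $k$ binary relations, and $R(w)$ denotes the set of $R$-successors of $w$. A map $f$ between $k$-frames is a \emph{p-morphism} if $f(R(w))=R(f(w))$ for all points $w$ and all relations $R$. If $f$ is a surjective p-morphism and a p-morphism $g$ is constant on the fibres of $f$, then $g=hf$ for a unique p-morphism $h$.

A frame is \emph{rooted} if it is generated by one point, and \emph{locally finite} if each point generates a finite subframe. For a normal logic $L$ with $k$ modalities, $\KFrlf(L)$ is the category of locally finite $k$-frames validating $L$, with p-morphisms as arrows. The following facts are proved in~\cite{DG1} for $k=1$. The proofs treat one relation at a time and apply to any finite $k$.

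\begin{theorem}\label{thm:DG}
\begin{itemize}
\item[{\rm (i)}] $\KFrlf(L)$ is cocomplete, and colimits are computed on underlying sets.
\item[{\rm (ii)}] Its epimorphisms are the surjective p-morphisms, and its isomorphisms are the bijective ones.
\item[{\rm (iii)}] It is the Ind-completion of the category of finite frames for $L$, and it is dual to the category of profinite $L$-algebras.
\end{itemize}
\end{theorem}

Two further facts are proved in the Appendix. The first is the standard Jankov--Fine argument~\cite{CZ}.

\begin{lemma}\label{lem:JF}
Let $L$ be the logic of a class $\mathcal K$ of finite $k$-frames. Suppose there is $n$ such that, in every member of $\mathcal K$, each point reaches the whole subframe it generates in at most $n$ steps. Then a locally finite frame validates $L$ iff each of its rooted generated subframes is a p-morphic image of a rooted generated subframe of a member of $\mathcal K$.
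\end{lemma}

An object of a topos is \emph{finitely generated} if it is not a directed union of proper subobjects. Representable presheaves and transitive $G$-sets are examples.

\begin{lemma}\label{lem:nec}
In a modal topos, each finitely generated object corresponds to a finite frame and has finitely many endomorphisms, quotients and subobjects. There are countably many such objects up to isomorphism.
\end{lemma}

\section{Finitary Categories and Their Frames}

\begin{definition}
A \emph{finitary category} is a countable skeletal category $\mC$ with an orthogonal factorization system $(\mE,\mM)$ such that:
\begin{itemize}
\item[(F1)] the arrows in $\mE$ are epic, and any two of them with the same domain have a pushout (we call it an \emph{$\mE$-pushout});
\item[(F2)] each object is the domain of finitely many arrows in $\mE$ and the codomain of finitely many arrows in $\mM$;
\item[(F3)] either all arrows are in $\mE$, or all $\mE$-pushouts are absolute, i.e.\ preserved by every functor.
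\end{itemize}
We write $\mS(\mC)$ for the category of presheaves on $\mC$ that send $\mE$-pushouts to pullbacks.
\end{definition}

In the second case of (F3), the arrows in $\mE$ are absolute epimorphisms and therefore split, and $\mS(\mC)$ contains all presheaves. In the first case $\mS(\mC)$ may be smaller. For instance, if $\mC$ is the opposite of the category of finite sets and injections, then $\mS(\mC)$ is the Schanuel topos of nominal sets~\cite{P}.

Fix a finitary category $\mC$, and regard $\mE$ as a subcategory containing all objects. Let $E(c)$ be the set of arrows in $\mE$ with domain $c$. For $e,p\in E(c)$ put $e\leq p$ if $e=e'p$ for some $e'$; then $e'$ is unique and lies in $\mE$. Two arrows are equivalent in this preorder iff they differ by an automorphism of their codomain. Modulo equivalence $E(c)$ is a finite lattice, with top $\id_c$ and with meets given by pushouts. The endomorphisms of an object that lie in $\mE$ form a finite monoid with right cancellation, hence a group. Consequently
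\begin{equation}\label{eq:CB}
\text{if } t\to t' \text{ and } t'\to t \text{ are arrows in }\mE\text{, both are invertible.}
\end{equation}

For functors $\mE\to\SET$ we write $p_*$ for the action of an arrow $p$. On subsets, $p_*$ is direct image and $p^*$ is inverse image. Any functor $H:\mE\to\SET$ gives a functor $H^\sharp:\mC\to\SET$ as follows. The elements of $H^\sharp(c)$ are the classes $[m,z]$, with $m:s\to c$ in $\mM$ and $z\in H(s)$, modulo $[mh,z]=[m,h_*z]$ for $h\in\Aut(s)$. An arrow $f$ sends $[m,z]$ to $[m',p_*z]$, where $fm=m'p$ with $p\in\mE$ and $m'\in\mM$. The map $z\mapsto[\id,z]$ is injective and commutes with the action of $\mE$.

Put $I(c)=E(c)\sqcup\{*\}$. This is a functor on $\mE$: we let $p_*e=e'$ if $e=e'p$, and we send all other elements to $*$. Define further functors on $\mE$ by
\[
X=I^\sharp,\qquad Y=X\sqcup(I\times I).
\]
A set $A\subseteq Y(c)$ is \emph{$p$-saturated} if $A=p^*p_*A$.

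\begin{lemma}\label{lem:level}
For $p\in\mE$ the map $p_*$ is surjective on $Y$. For every $A\subseteq Y(c)$ there is $\lambda(A)\in E(c)$ such that $A$ is $p$-saturated iff $\lambda(A)\leq p$. Up to equivalence, $\lambda(p^*A')=\lambda(A')p$.
\end{lemma}

\begin{proof}
We claim that $p_*$ is onto and that, for $r=p\wedge q$, the kernel of $r_*$ is the equivalence relation generated by the kernels of $p_*$ and $q_*$.

On $I$, surjectivity is clear. If $e\not\leq r$, then $p_*$ or $q_*$ identifies $e$ with $*$, while $r_*$ is injective on $\{e\mid e\leq r\}\cup\{*\}$. This proves the claim for $I$, and the same argument in each coordinate proves it for $I\times I$. If all arrows are in $\mE$, then $X\cong I$. Otherwise the claim for $X$ holds because $X$ is a functor on $\mC$, the arrow $p$ splits, and the pushout is absolute.

So the set of those $p$ for which $A$ is $p$-saturated is closed under meets. It is also upward closed and contains $\id_c$, so it has a least element $\lambda(A)$. Finally, $p^*A'$ is $p$-saturated, and it is $qp$-saturated iff $A'$ is $q$-saturated.
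\end{proof}

Let $Q(c)$ be the set of pairs $(A,B)$ of subsets of $Y(c)$. The maps $p_*$ and $p^*$ act componentwise, and $p_*p^*$ is the identity. For each object $t$, choose an enumeration
\[
z^t_0,\dots,z^t_{n_t}
\]
of $Q(t)$, possibly with repetitions, in such a way that \emph{the numbers $n_t$ are pairwise distinct}. This is possible because $\mC$ is countable. The set of \emph{states} over $c$ is
\[
S(c)=D(c)\sqcup Q(c)\sqcup T(c).
\]
Here $D(c)$ consists of $*$ and of the \emph{counters} $(e,i)$, where $e:c\to t$ is in $\mE$ and $0\leq i\leq n_t$. The set $T(c)$ contains a second copy $\langle e,i\rangle$ of each counter. For $e\in E(c)$ put $\bar e=(e,0)$, and put $\bar *=*$. Define $\mu:Q(c)\sqcup T(c)\to Q(c)$ to be the identity on $Q(c)$, and set
\[
\mu\langle e,i\rangle=e^*z^t_i .
\]
An arrow $p\in E(c)$ acts on $Q(c)$ as above and fixes $*$. On the remaining states it acts by
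\[
p_*(e,i)=\begin{cases}(p_*e,i)&\text{if }e\leq p,\\ *&\text{otherwise,}\end{cases}
\qquad
p_*\langle e,i\rangle=\begin{cases}\langle p_*e,i\rangle&\text{if }e\leq p,\\ p_*\mu\langle e,i\rangle&\text{otherwise.}\end{cases}
\]
Since $p_*p^*$ is the identity, $\mu$ commutes with $p_*$. It follows that $S$ is a functor on $\mE$, and each $p_*$ is surjective on $S$.

Put $F=S^\sharp$, and identify $z\in S(c)$ with $[\id,z]\in F(c)$. The sets $F(c)$ are finite. For $p\in\mE$ the map $F(p)$ is surjective, because either $F\cong S$ or $p$ splits.

We now define twelve relations, by giving the successors in $F(c)$ of each state $z\in S(c)$. First,
\[
\rel{all}(z)=F(c).
\]
Four relations have successors only at states $z\in D(c)$. For these, put $a=e$ if $z=(e,i)$ with $e:c\to t$, and put $a=*$ if $z=*$.
\begin{center}
\begin{tabular}{lp{9.3cm}}
$\rel{next}$ & $(e,i+1)$ if $z=(e,i)$ and $i<n_t$; otherwise $*$\\
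$\rel{in}$ & $(\{[\id,a]\},\emptyset)$\\
$\rel{code}$ & all elements of $Q(c)$; if $z=(e,i)$, also $\langle e,i\rangle$\\
$\rel{split}$ & all $(A,B)\in Q(c)$ with $A\cap B\neq\emptyset$; if $z=(e,i)$, also all $(A,Y(c)\setminus A)$ with $e\leq\lambda(A)$
\end{tabular}
\end{center}
Seven relations have successors only at states $z\in Q(c)\sqcup T(c)$. For these, put $(A,B)=\mu z$.
\begin{center}
\begin{tabular}{lp{9.3cm}}
$\rel{tag}$ & $(e,i)$ if $z=\langle e,i\rangle$; otherwise $*$\\
$\rel{read}$ & $*$, and all counters $(e,i)$, $e:c\to t$, with $e_*(A,B)=z^t_i$\\
$\rel{swap}$ & $(B,A)$\\
$\rel{drop}$ & $(A,\emptyset)$\\
$\rel{grow}$ & all $(A,B')$ with $B'\supseteq B$\\
$\rel{move}$ & all $(A\cup\{b\},\emptyset)$ with $b\in B$\\
$\rel{out}$ & all $[m,\bar a]$ with $[m,a]\in A\cap X(c)$
\end{tabular}
\end{center}
Only $\rel{all}$ and $\rel{out}$ can lead outside $S(c)$. The use of sets of points as auxiliary worlds is familiar from the simulation of monotone logics by normal ones~\cite{KW}.

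Informally, an arrow $e$ is a marker that survives $p$ exactly when $e\leq p$. A p-morphism may erase markers by identifying them with $*$. The relation $\rel{read}$ makes each surviving marker $e$ keep apart the pairs that $e_*$ separates. The relation $\rel{split}$ makes the erasure of a marker force identifications among pairs.

\begin{lemma}\label{lem:nat}
For $p\in E(c)$, $z\in S(c)$ and each of the twelve relations $R$, we have $F(p)(R(z))=R(p_*z)$.
\end{lemma}

\begin{proof}
For $\rel{next}$, $\rel{in}$, $\rel{tag}$, $\rel{swap}$, $\rel{drop}$, $\rel{move}$ and $\rel{out}$ this is immediate from the definitions. For $\rel{all}$, $\rel{code}$ and $\rel{grow}$ it follows from the surjectivity of $F(p)$ and of $p_*$ on $Q$ and $Y$. For $\rel{read}$, the counters with $e\not\leq p$ go to $*$, which is always a successor. The other counters, with $e=e'p$, correspond bijectively to the counters over the codomain of $p$, and $e_*\mu z=e'_*\mu p_*z$.

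It remains to treat $\rel{split}$. Overlapping pairs are mapped to overlapping pairs, and every overlapping pair is the image of its inverse image. This settles the case $z=*$.

Let $z=(e,i)$, and consider a successor $(A,Y(c)\setminus A)$ with $e\leq\lambda(A)$. If $A$ is not $p$-saturated, the image of this pair overlaps. This is always so when $e\not\leq p$, which settles that case. If $e=e'p$, the remaining successors have $A=p^*A'$. Their images consist of $A'$ and its complement, and by Lemma~\ref{lem:level} the condition $e\leq\lambda(A)$ is equivalent to $e'\leq\lambda(A')$.
\end{proof}

We make $F(c)$ a $12$-frame by setting $R([m,z])=F(m)(R(z))$. This is well defined by Lemma~\ref{lem:nat} applied to automorphisms.

\begin{proposition}\label{prop:F}
$F$ is a functor from $\mC$ to finite $12$-frames and p-morphisms. The subframe generated by $[m,z]$ is $\rel{all}([m,z])$, which is the image of $F(m)$.
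\end{proposition}

\begin{proof}
If $fm=m'p$ with $p\in\mE$ and $m'\in\mM$, then
\[
F(f)(R([m,z]))=F(m')F(p)(R(z))=F(m')(R(p_*z))=R(F(f)[m,z]).
\]
So $F(f)$ is a p-morphism. In particular the image of $F(m)$ is a generated subframe. It contains $[m,z]$ and equals $\rel{all}([m,z])$.
\end{proof}

\section{Supports of P-morphisms}

Throughout this section $\varphi:F(c)\to W$ and $\psi:F(c')\to W$ are p-morphisms into an arbitrary $12$-frame. We write
\[
y\approx y' \ \text{ for }\ \varphi(y)=\psi(y'),\qquad\qquad y\sim y_1\ \text{ for }\ \varphi(y)=\varphi(y_1).
\]
Whatever is proved for $\approx$ also holds for $\sim$ (take $\psi=\varphi$), and holds with $\varphi$ and $\psi$ interchanged. If $y\approx y'$, each $R$-successor of either point is related by $\approx$ to an $R$-successor of the other. When both points have exactly one $R$-successor, we speak of \emph{applying} $R$.

Applying $\rel{swap}$ twice amounts to applying $\mu$. Applying $\rel{in}$ and then $\rel{out}$ sends $(e,i)$ to $\bar e$ and fixes $*$; we call this \emph{resetting}.

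If two states satisfy $z\approx z'$, then both or neither lie in $D$, since only states in $D$ have $\rel{next}$-successors. Applying $\rel{tag}$ if necessary, and then $\rel{next}$ sufficiently often, we obtain $*\approx *$.

Call $e\in E(c)$ \emph{visible} for $\varphi$ if $\bar e\not\sim *$. Resetting and applying $\rel{next}$ show that $(e,i)\not\sim *$ iff $e$ is visible.

\begin{lemma}\label{lem:counter}
Let $e:c\to t$ be visible for $\varphi$, and let $(e,i)\approx z'$ with $z'\in S(c')$. Then $z'=(e',i)$ for some $e':c'\to t$ that is visible for $\psi$. Moreover $\langle e,i\rangle\approx\langle e',i\rangle$.
\end{lemma}

\begin{proof}
Since $*\approx *$, the state $z'$ is a counter $(e',i')$ with $e':c'\to t'$ visible. Count the $\rel{next}$-steps needed to reach $\varphi(*)$ from the point $\varphi(e,i)=\psi(e',i')$ of $W$. This gives $n_t-i+1=n_{t'}-i'+1$. The same count after resetting gives $n_t=n_{t'}$. Hence $t=t'$ and $i=i'$.

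Using $\rel{code}$, we get $\langle e,i\rangle\approx y'$ with $y'\in Q(c')$ or $y'=\langle e',i\rangle$. In the first case, applying $\rel{tag}$ would give $(e,i)\approx *$, contrary to visibility.
\end{proof}

\begin{lemma}\label{lem:read}
Let $z\approx z'$ be states outside $D$, and let $a:c\to t$ be visible for $\varphi$. Then there is $a':c'\to t$, visible for $\psi$, with $\bar a\approx\bar a'$ and $a_*\mu z=a'_*\mu z'$.
\end{lemma}

\begin{proof}
Choose $i$ with $z^t_i=a_*\mu z$. Then $(a,i)$ is a $\rel{read}$-successor of $z$, so it is related to a $\rel{read}$-successor of $z'$. By Lemma~\ref{lem:counter} the latter has the form $(a',i)$ with $a':c'\to t$ visible. So $a'_*\mu z'=z^t_i$, and resetting gives $\bar a\approx\bar a'$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $A\subseteq Y(c)$. If some $e\leq\lambda(A)$ is not visible, then $(A,\emptyset)\sim(A\cup\{w\},\emptyset)$ for some $w\notin A$.
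\end{lemma}

\begin{proof}
From $\bar e\sim *$ and $\rel{split}$ we get $(A,Y(c)\setminus A)\sim(A',B')$ with $A'\cap B'\neq\emptyset$. Applying $\rel{drop}$ gives $(A,\emptyset)\sim(A',\emptyset)$. As $A'$ meets $B'$, the state $(A',\emptyset)$ is a $\rel{move}$-successor of $(A',B')$. It is therefore related to a $\rel{move}$-successor $(A\cup\{w\},\emptyset)$ of $(A,Y(c)\setminus A)$, and here $w\notin A$.
\end{proof}

\begin{proposition}\label{prop:support}
There is $u\in E(c)$ such that $e$ is visible for $\varphi$ iff $e\leq u$. We call such a $u$ a \emph{support} of $\varphi$. If $u$ is a support of $\varphi$ and $\bar u\approx\bar u'$ with $u'\in E(c')$, then $u'$ is a support of $\psi$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:split} with $A=Y(c)$ shows that $\lambda(Y(c))$ is visible. So it is enough to show that, if $a$ and $b$ are visible, every $e\leq a\vee b$ is visible.

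Let $A=\{(a,b)\}\subseteq I(c)\times I(c)$. This set is $p$-saturated iff $a\leq p$ and $b\leq p$, so $\lambda(A)$ is equivalent to $a\vee b$. If $e$ were not visible, we would have $(A\cup\{w\},\emptyset)\sim(A,\emptyset)$ with $w\neq(a,b)$. By Lemma~\ref{lem:read}, $a_*(A\cup\{w\})=a'_*A$ for some $a'$, and this is a singleton. Hence $a_*w=(\id,a_*b)$. This means that $w\in I(c)\times I(c)$ and that its first coordinate is $a$. In the same way its second coordinate is $b$, a contradiction.

For the last claim, let $u:c\to t$ and let $u'':c'\to t''$ be a support of $\psi$. By Lemma~\ref{lem:counter}, $u'$ is visible and has codomain $t$. So $u'=ku''$ for some $k:t''\to t$ in $\mE$. Applying $\rel{in}$ to $\bar u\approx\bar u'$ gives related states in $Q$. By Lemma~\ref{lem:read}, with $\varphi$ and $\psi$ interchanged, some arrow $c\to t''$ is visible for $\varphi$. It factors through $u$, so there is an arrow $t\to t''$ in $\mE$. By~\eqref{eq:CB}, $k$ is invertible.
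\end{proof}

Call $(u,u')$ a \emph{matched pair} if $u$ and $u'$ are supports of $\varphi$ and $\psi$ and $\bar u\approx\bar u'$. By Lemma~\ref{lem:counter}, $u$ and $u'$ then have the same codomain. Lemma~\ref{lem:read} and Proposition~\ref{prop:support} give the following.
\begin{equation}\label{eq:match}
\parbox{0.85\textwidth}{If $z\approx z'$ are states outside $D$, every support $u$ of $\varphi$ belongs to a matched pair $(u,u')$ with $u_*\mu z=u'_*\mu z'$.}
\end{equation}

\begin{lemma}\label{lem:upper}
If $z\in S(c)$, $z'\in S(c')$ and $z\approx z'$, then $u_*z=u'_*z'$ for some matched pair $(u,u')$.
\end{lemma}

\begin{proof}
Suppose first that $z$ and $z'$ lie in $D$, with underlying elements $a\in I(c)$ and $a'\in I(c')$. Apply $\rel{in}$ and use~\eqref{eq:match} to get a matched pair with $u_*a=u'_*a'$. If this element is $*$, then $u_*z=*=u'_*z'$. Otherwise $a$ is visible, and the two counters have the same index by Lemma~\ref{lem:counter}.

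Now let $z$ and $z'$ lie outside $D$. Suppose that $z=\langle e,i\rangle$ with $e$ visible. Applying $\rel{tag}$ and Lemma~\ref{lem:counter} shows that $z'=\langle e',i\rangle$ and $(e,i)\approx(e',i)$. The matched pair found above for these counters also works for $z$ and $z'$. The case where $z'$ has this form is symmetric. In the remaining case $u_*z=u_*\mu z$ and $u'_*z'=u'_*\mu z'$ for all supports $u,u'$, and~\eqref{eq:match} applies.
\end{proof}

We turn to the converse: a p-morphism has to identify everything that its support identifies.

\begin{lemma}\label{lem:pairs}
Let $(u,u')$ be a matched pair with codomain $t$. If $z\in Q(c)$, $z'\in Q(c')$ and $u_*z=u'_*z'$, then $z\approx z'$.
\end{lemma}

\begin{proof}
Applying $\rel{next}$ gives $(u,i)\approx(u',i)$ for all $i$. So $\langle u,i\rangle\approx\langle u',i\rangle$ by Lemma~\ref{lem:counter}, and applying $\mu$ yields
\begin{equation}\label{eq:sat}
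u^*x\approx u'^*x\qquad\text{for all }x\in Q(t).
\end{equation}
It therefore suffices to prove $z\sim u^*u_*z$ for all $z\in Q(c)$, as the same argument applies to $\psi$ and $u'$.

Call a subset of $Y(c)$ saturated if it is $u$-saturated, and call a pair saturated if both its components are. This does not depend on the choice of the support $u$. By~\eqref{eq:match} for $\psi=\varphi$, if $z\sim z_1$ in $Q(c)$ then $u_*z=(u_1)_*z_1$ for a support $u_1$ with $\bar u\sim\bar u_1$. Since $u_1$ differs from $u$ by an automorphism, this has two consequences.
\begin{itemize}
\item[(a)] The cardinality $|u_*A|$ depends only on the $\sim$-class of $(A,B)$ in $Q(c)$.
\item[(b)] If $z\sim z_1$ and $z_1$ is saturated, then $z\sim u^*u_*z$. Indeed $z_1=u_1^*(u_1)_*z_1=u_1^*u_*z$, and $u^*u_*z\sim u_1^*u_*z$ by~\eqref{eq:sat} for $\psi=\varphi$.
\end{itemize}
By (b), we only have to find a saturated pair related to $z=(A,B)$.

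Choose $A_1$ of maximal cardinality such that $(A_1,\emptyset)\sim(A,\emptyset)$. By Lemma~\ref{lem:split}, $\lambda(A_1)$ is visible, so $A_1$ is saturated. Using $\rel{grow}$, we get $(A,B)\sim(A_1,B_1)$ for some $B_1$. The same argument, together with $\rel{swap}$, gives $(A,B)\sim(A_2,B_2)$ with $B_2$ saturated.

Let $\hat A_2=u^*u_*A_2$. The sequence $\rel{swap}$, $\rel{grow}$, $\rel{swap}$ leads from $(A_2,B_2)$ to $(\hat A_2,B_2)$. Since $(A_2,B_2)\sim(A_1,B_1)$, there is $A_3\supseteq A_1$ with $(\hat A_2,B_2)\sim(A_3,B_1)$. By (a),
\[
|u_*A_3|=|u_*\hat A_2|=|u_*A_2|=|u_*A_1|.
\]
As $A_1$ is saturated and contained in $A_3$, we conclude that $A_3=A_1$. Hence $z\sim(A_1,B_1)\sim(\hat A_2,B_2)$, and the last pair is saturated.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $(u,u')$ be a matched pair with codomain $t$. If $y\in F(c)$, $y'\in F(c')$ and $F(u)y=F(u')y'$, then $y\approx y'$.
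\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:pairs} for pairs of the form $(\{w\},\emptyset)$, and then apply $\rel{out}$. This gives:
\begin{equation}\label{eq:faces}
\parbox{0.85\textwidth}{if $[m,a]\in X(c)$ and $[m',a']\in X(c')$ have the same image in $X(t)$ under $u$ and $u'$, then $[m,\bar a]\approx[m',\bar a']$.}
\end{equation}

Suppose first that $y$ and $y'$ are states, with common image $x\in S(t)$. There are three cases.
\begin{itemize}
\item If $x=*$, then $\varphi(y)=\varphi(*)=\psi(*)=\psi(y')$.
\item If $x$ is a counter or lies in $T(t)$, then $y$ and $y'$ are of the same kind, with data $e,i$ and $e',i$ such that $u_*e=u'_*e'\neq *$. By~\eqref{eq:faces}, $\bar e\approx\bar e'$. So $(e,i)\approx(e',i)$, and $\langle e,i\rangle\approx\langle e',i\rangle$ by Lemma~\ref{lem:counter}.
\item If $x\in Q(t)$, then $\mu y\approx\mu y'$ by Lemma~\ref{lem:pairs}. It suffices to show $y\sim\mu y$, as the same then holds for $\psi$ and $y'$. Either $y=\mu y$, or $y=\langle e,i\rangle$ with $e$ not visible. In the latter case $(e,i)\sim *$, so $\rel{code}$ gives $y\sim z$ for some $z\in Q(c)$. Applying $\mu$ gives $\mu y\sim z$.
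\end{itemize}

In general let $y=[m,z]$ and $y'=[m',z']$, with $m:s\to c$ and $m':s'\to c'$. The hypothesis says that there are factorizations $um=nv$ and $u'm'=nv'$, with $n\in\mM$ and $v,v'\in\mE$, such that $v_*z=v'_*z'$. Put $\varphi_1=\varphi F(m)$ and $\psi_1=\psi F(m')$. By~\eqref{eq:faces},
\[
\varphi_1(\bar a)=\psi_1(\bar a')\quad\text{whenever } a\in I(s),\ a'\in I(s'),\ v_*a=v'_*a' .
\]
Taking $a'=*$, we see that $\varphi_1(\bar a)=\psi_1(*)=\varphi_1(*)$ for all $a\not\leq v$. So a support of $\varphi_1$ has the form $kv$. Taking $a=kv$ and $a'=kv'$, we see by Proposition~\ref{prop:support} that $(kv,kv')$ is a matched pair for $\varphi_1$ and $\psi_1$. Now $(kv)_*z=(kv')_*z'$, so the case of states gives $\varphi_1(z)=\psi_1(z')$, that is, $y\approx y'$.
\end{proof}

\begin{proposition}\label{prop:key}
\begin{itemize}
\item[{\rm (i)}] Let $u$ be a support of $\varphi$ and let $p\in E(c)$. Then $\varphi$ factors through $F(p)$ iff $u\leq p$.
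\item[{\rm (ii)}] If $z\in S(c)$, $z'\in S(c')$ and $\varphi(z)=\psi(z')$, there are supports $u:c\to t$ and $u':c'\to t$ and a p-morphism $\chi:F(t)\to W$ such that
\[
\varphi=\chi F(u),\qquad \psi=\chi F(u'),\qquad u_*z=u'_*z'.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:lower} for $\psi=\varphi$ and $u'=u$, the map $\varphi$ is constant on the fibres of the surjective p-morphism $F(u)$. So it factors through $F(u)$, and hence through $F(p)$ for $u\leq p$. If $u\not\leq p$, then $F(p)$ identifies $\bar u$ with $*$, whereas $\varphi$ does not.

(ii) Take the matched pair of Lemma~\ref{lem:upper} and write $\varphi=\chi F(u)$. As $F(u)$ is onto, Lemma~\ref{lem:lower} gives $\psi=\chi F(u')$.
\end{proof}

\section{The Representation Theorem}

Let $L_\mC$ be the logic of the frames $F(c)$. By its definition it has the finite model property.

\begin{theorem}\label{thm:main}
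For every finitary category $\mC$, the functor
\[
N:\KFrlf(L_\mC)\longrightarrow\mS(\mC),\qquad N(W)=\Hom(F(-),W),
\]
is an equivalence. Hence $\mS(\mC)$ is dual to the category of profinite $L_\mC$-algebras.
\end{theorem}

The proof uses the usual argument for the Eilenberg--Zilber lemma. For a presheaf $P$, we write $a\cdot f$ for the action of an arrow $f$ on an element $a$. An element is \emph{nondegenerate} if it is not of the form $b\cdot p$ with $p\in\mE$ non-invertible.

\begin{lemma}\label{lem:EZ}
Let $P\in\mS(\mC)$. Every $a\in P(c)$ has the form $b\cdot u$, with $u\in\mE$ and $b$ nondegenerate. Any other such expression is $(b\cdot h)\cdot(h^{-1}u)$ for an automorphism $h$.
\end{lemma}

\begin{proof}
For $p\in\mE$, the map $P(p)$ is injective, because the pushout of $p$ with itself is trivial. The set of those $p\in E(c)$ for which $a$ lies in the image of $P(p)$ is closed under meets. Let $u$ be its least element and write $a=b\cdot u$. By minimality $b$ is nondegenerate. If also $a=b'\cdot v$ with $v\in\mE$ and $b'$ nondegenerate, then $u=hv$ for some $h\in\mE$. So $b'=b\cdot h$, and $h$ is invertible.
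\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:F} and Lemma~\ref{lem:JF}, a locally finite frame validates $L_\mC$ iff each of its points is in the image of a p-morphism from some $F(c)$.

If a p-morphism factors through $F(p)$ and $F(q)$, then it factors through $F(p\wedge q)$, by Proposition~\ref{prop:key}(i). These factorizations are unique, as $F$ sends arrows in $\mE$ to surjections. So $N(W)$ does lie in $\mS(\mC)$.

The functor $N$ has a left adjoint $P\mapsto|P|$, where $|P|$ is the colimit of $F$ over the category of elements of $P$. By Theorem~\ref{thm:DG}(i), the points of $|P|$ are the classes $a\otimes y$, with $a\in P(c)$ and $y\in F(c)$, modulo
\[
(a\cdot f)\otimes y=a\otimes F(f)y.
\]
Since $a\otimes[m,z]=(a\cdot m)\otimes z$, every point has a representative whose second component is a state. We show that the counit and the unit are invertible.

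\emph{The counit} $|N(W)|\to W$ sends $\varphi\otimes y$ to $\varphi(y)$. It is onto by the first paragraph. If $\varphi(z)=\psi(z')$ for states $z$ and $z'$, then Proposition~\ref{prop:key}(ii) gives
\[
\varphi\otimes z=\chi\otimes u_*z=\chi\otimes u'_*z'=\psi\otimes z'.
\]
So the counit is bijective, and hence an isomorphism.

\emph{The unit} sends $a\in P(c)$ to the p-morphism $\hat a=a\otimes(-):F(c)\to|P|$. We first describe normal forms in $|P|$. Given $a$ and $[m,z]$, write $a\cdot m=b\cdot u$ as in Lemma~\ref{lem:EZ}. Assign to them the pair $(b,u_*z)$, taken modulo $(b\cdot h,x)\equiv(b,h_*x)$ for automorphisms $h$. By that lemma the assignment is well defined.

It also respects the relation defining $|P|$. Indeed, let $fm=m'p$ be a factorization and let $a\cdot m'=b\cdot u$. Then $(a\cdot f)\cdot m=b\cdot(up)$, so both $(a\cdot f,[m,z])$ and $(a,[m',p_*z])$ are assigned $(b,u_*p_*z)$.

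Consequently every point of $|P|$ is $b\otimes x$, with $b$ nondegenerate and $x$ a state. For two such expressions,
\begin{equation}\label{eq:nf}
b\otimes x=b'\otimes x'\quad\Longrightarrow\quad b'=b\cdot h\text{ and }x=h_*x'\text{ for an automorphism }h .
\end{equation}
In particular $b\otimes\overline{\id}\neq b\otimes *$. So for nondegenerate $b$ the supports of $\hat b$ are invertible.

Suppose $\hat a=\hat a'$, where $a=b\cdot u$ and $a'=b'\cdot u'$ as in Lemma~\ref{lem:EZ}. Evaluating at $\bar u$ gives $b\otimes\overline{\id}=b'\otimes u'_*\bar u$. By~\eqref{eq:nf} there is $h$ with $b'=b\cdot h$ and $(hu')_*u=\id$. The last equation means $u=hu'$, so $a=a'$. Thus the unit is injective.

Finally let $\varphi:F(c)\to|P|$ be a p-morphism. Write $\varphi(*)=\hat b(x)$, with $b$ nondegenerate and $x$ a state. By Proposition~\ref{prop:key}(ii), $\varphi=\chi F(u)$ and $\hat b=\chi F(u')$, where $u'$ is a support of $\hat b$ and so is invertible. Hence $\varphi=\hat a$ for $a=b\cdot(u'^{-1}u)$, and the unit is surjective.

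The statement on profinite algebras follows from Theorem~\ref{thm:DG}(iii).
\end{proof}

For the logics $L_\mC$, this also identifies the essentially algebraic theory asked for in~\cite{DG1}. It has a sort for each object of $\mC$ and a unary operation for each arrow. Its axioms are the equations expressing functoriality and, for each $\mE$-pushout, the two axioms saying that the corresponding square is a pullback.

\section{Simplicial Sets and Continuous Actions}

An \emph{Eilenberg--Zilber category} in the sense of Berger and Moerdijk~\cite{BM} is a small category with a degree function satisfying three conditions. Monomorphisms raise the degree unless they are invertible, in which case they preserve it. Every arrow is a split epimorphism followed by a monomorphism. Any two split epimorphisms with the same domain have an absolute pushout.

\begin{theorem}\label{thm:EZ}
Let $\mC$ be a skeletal Eilenberg--Zilber category. The topos $\SET^{\mC^{op}}$ is modal iff $\mC$ has countably many objects and each of them is the domain of finitely many split epimorphisms and the codomain of finitely many monomorphisms.
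\end{theorem}

\begin{proof}
Split epimorphisms and monomorphisms form an orthogonal factorization system. Under the stated conditions hom-sets are finite and $\mC$ is finitary, with $\mS(\mC)=\SET^{\mC^{op}}$. So Theorem~\ref{thm:main} applies.

Conversely, apply Lemma~\ref{lem:nec} to the representables. There are countably many objects, and their automorphism groups are finite. Split epimorphisms out of $c$ and monomorphisms into $c$ give quotients and subobjects of $\Hom(-,c)$. Two of them give the same quotient or subobject only if they differ by an automorphism. So there are finitely many of each.
\end{proof}

The simplex category, Segal's category $\Gamma$, the cyclic category and the category of trees are Eilenberg--Zilber categories~\cite{BM}, and they satisfy the finiteness conditions. An equivalence preserves finitely presentable objects, and in $\KFrlf(L)$ these are the finite frames. So we obtain:

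\begin{corollary}
The toposes of simplicial sets, $\Gamma$-sets, cyclic sets and dendroidal sets are modal. In particular, the category of simplicial sets with finitely many nondegenerate simplices is dual to the category of all finite algebras in a variety of modal algebras with twelve operators.
\end{corollary}

For a topological group $G$, let $\Cont(G)$ be the topos of discrete sets with a continuous $G$-action. Following Lascar's terminology for theories~\cite{L}, we call $G$ \emph{$G$-finite} if each open subgroup $K$ has a smallest open subgroup $K^\circ$ of finite index.

\begin{theorem}\label{thm:groups}
Let $G$ be a $G$-finite topological group. Then $\Cont(G)$ is modal iff $G$ has countably many conjugacy classes of open subgroups and each open subgroup is contained in only finitely many subgroups.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:nec}, applied to the transitive $G$-sets $G/K$.

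For sufficiency, call an open subgroup $K$ \emph{connected} if $K=K^\circ$. Each $K^\circ$ is connected and normal in $K$. A connected subgroup of $K$ is contained in $K^\circ$, because it meets $K^\circ$ in a subgroup of finite index. It follows that the subgroup generated by two connected subgroups is connected.

Let $\mC$ be a skeleton of the full subcategory of $\Cont(G)$ on the objects $G/K$ with $K$ connected. Let $\mE$ consist of all arrows, which are surjective and so epic, and let $\mM$ consist of the isomorphisms. For $K\subseteq K_1\cap K_2$, the pushout of $G/K\to G/K_1$ and $G/K\to G/K_2$ is $G/\langle K_1,K_2\rangle$. So (F1) holds. The group $\Aut(G/K)\cong N_G(K)/K$ has finitely many subgroups, and is therefore finite. Since $G/K$ also has finitely many quotients, (F2) holds. Thus $\mC$ is finitary.

It remains to see that the functor $N':\Cont(G)\to\mS(\mC)$, $Z\mapsto\Hom_G(-,Z)$, is an equivalence. It preserves coproducts. For an open subgroup $K$, put $c=G/K^\circ$ and $H=K/K^\circ\subseteq\Aut(c)$. If a connected subgroup fixes a point of $G/K$, it fixes all points of $c$ above it, and these form one $H$-orbit. Hence
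\[
N'(G/K)\cong\Hom(-,c)/H .
\]
So the maps $N'(G/K)\to N'(Z)$ correspond to the $H$-invariant maps $c\to Z$, that is, to the maps $G/K\to Z$. This shows that $N'$ is full and faithful.

By Lemma~\ref{lem:EZ}, any $P\in\mS(\mC)$ is a coproduct of presheaves $\Hom(-,c)/H$. There is one summand for each $\Aut(c)$-orbit of nondegenerate elements of $P(c)$, and $H$ is the stabilizer of a representative. Each such pair $(c,H)$ comes from an open subgroup $K$ as above, since $H$ is finite. So $N'$ is essentially surjective, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:omega}
If $M$ is a countable $\omega$-categorical structure and $\Aut(M)$ is $G$-finite, then $\Cont(\Aut(M))$ is modal. In particular the topos of nominal sets is modal.
\end{corollary}

\begin{proof}
Each open subgroup of $G=\Aut(M)$ contains the pointwise stabilizer $V$ of a finite tuple, and there are countably many tuples. By the Ryll-Nardzewski theorem $V\backslash G/V$ is finite, so only finitely many subgroups contain $V$. Thus Theorem~\ref{thm:groups} applies. Nominal sets are the case where $M$ is a set without structure: every open subgroup then lies between the pointwise and the setwise stabilizer of a finite set, and $G$ is $G$-finite.
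\end{proof}

More generally, $\Aut(M)$ is $G$-finite whenever the $\omega$-categorical structure $M$ has weak elimination of imaginaries~\cite{PN}. Examples are the rational order, the random graph, the countable atomless Boolean algebra, and countably infinite vector spaces over finite fields~\cite{Ts}. Some hypothesis on subgroups of finite index is necessary.

\begin{proposition}\label{prop:obstruction}
If $\Cont(G)$ is modal, then $G$ has only finitely many open subgroups of index $2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nec}, the terminal object corresponds to a finite frame, say with $n$ points. If $K$ is open of index $2$, the terminal object is the quotient of $G/K$ by an involution. By Theorem~\ref{thm:DG}(i), the frame of $G/K$ has at most $2n$ points. There are finitely many such frames up to isomorphism. The $G$-set $G/K$ determines $K$, which is the kernel of the action.
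\end{proof}

For example, $(\mathbb Z/2)^{\mathbb N}$ satisfies both conditions of Theorem~\ref{thm:groups}, but its topos of actions is not modal. The same holds for the automorphism group of the Cherlin--Hrushovski $\omega$-categorical structure, which has $(\mathbb Z/2)^{\mathbb N}$ as a continuous quotient (see~\cite{EH}).

\section{Unimodal Logics}

To pass to one modality we adapt Thomason's simulation~\cite{Th,KW}. For a $k$-frame $W$ with $k\geq1$, let $W^d$ be the $1$-frame whose points are $\tau$ and the copies $x^j$, for $x\in W$ and $0\leq j\leq k+1$. Its edges are
\[
x^0\to\tau,\qquad x^0\to x^{k+1},\qquad x^j\to x^{j-1}\ \ (1\leq j\leq k+1),
\]
\[
x^j\to y^{k+1}\quad\text{whenever } 1\leq j\leq k\text{ and }xR_jy .
\]
Now suppose that $W$ is nonempty and $R_1$ is the total relation. Then $W^r$ is obtained from $W^d$ by adding two points $\infty$ and $o$, and the following edges: a loop at every point, $\tau\to\infty$, an edge from $o$ to every point, and an edge to $o$ from every point other than $\infty$.

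A p-morphism $f$ induces p-morphisms $f^d$ and $f^r$, which act as $f$ on each copy and fix the extra points. (For $f^r$, note that $f$ is onto because $R_1$ is total.)

\begin{lemma}\label{lem:sim}
\begin{itemize}
\item[{\rm (i)}] The p-morphisms $V^d\to W^d$ are the maps $f^d$. The p-morphic images of $V^d$ are the frames $W^d$, with $W$ a p-morphic image of $V$.
\item[{\rm (ii)}] The p-morphisms $V^r\to W^r$ are the maps $f^r$ and the constant map to $\infty$. The p-morphic images of $V^r$ are the reflexive point and the frames $W^r$, with $W$ a p-morphic image of $V$.
\end{itemize}
\end{lemma}

\begin{proof}
The \emph{layers} are the sets $\{x^j\mid x\in V\}$, numbered by $j$, and the singletons of the extra points. Let $\varphi$ be a p-morphism with domain $V^d$, or a nonconstant one with domain $V^r$. We claim that $\varphi$ never identifies points of different layers, and that it respects layers when its codomain is $W^d$ or $W^r$ respectively.

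In $V^d$, the point $\tau$ is the only one without successors, and the shortest path from $x^j$ to it has length $j+1$. P-morphisms preserve the distance to the set of points without successors, so the claim holds for $V^d$.

In $V^r$, the point $\infty$ is the only one that sees nothing but itself, and every other point generates the whole frame. As $\varphi$ is not constant, it identifies no other point with $\infty$. The remaining layers are modally definable from $\{\infty\}$. Indeed, $o$ and $\tau$ are the other points that see $\infty$, and of these only $o$ sees a point that does not see $\infty$. Layer $0$ consists of the further points that see $\tau$. Inductively, layer $j$ consists of the points not yet listed that see layer $j-1$. This proves the claim for $V^r$.

Each $x^j$ has exactly one successor in layer $j-1$, or in layer $k+1$ if $j=0$, and this successor is a copy of $x$. Hence the kernel of $\varphi$ induces the same equivalence relation on $V$ in every numbered layer. Likewise, a map into $W^d$ or $W^r$ is given by a single function $f:V\to W$. For $1\leq j\leq k$, the successors of $x^j$ in layer $k+1$ are the copies of the $R_j$-successors of $x$. So the equivalence relation is a bisimulation on $V$, and $f$ is a p-morphism.
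\end{proof}

For a category $\mathcal A$, let $\Fam(\mathcal A)$ be the category of set-indexed families of objects of $\mathcal A$. If $\mathcal A$ is a Grothendieck topos, so is $\Fam(\mathcal A)$: it is the Artin gluing of the constant-object functor $\SET\to\mathcal A$~\cite{J}. For simplicial sets one obtains the augmented simplicial sets.

For a topological group $G$, let $G_0=G\sqcup\{0\}$ be the monoid obtained by adjoining a zero. Let $\Cont(G_0)$ be the category of $G_0$-sets on which $G$ acts continuously. It is closed under finite limits and all colimits in the topos of all $G_0$-sets, and it has a generating set. So it is a Grothendieck topos, by Giraud's theorem.

\begin{theorem}\label{thm:uni}
\begin{itemize}
\item[{\rm (i)}] For every finitary category $\mC$, there is a unimodal logic $L$ with the finite model property such that $\KFrlf(L)\simeq\Fam(\mS(\mC))$. In particular, augmented simplicial sets are the locally finite frames of a unimodal logic.
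\item[{\rm (ii)}] Let $G$ be a $G$-finite group satisfying the conditions of Theorem~\ref{thm:groups}. There is a unimodal logic $L\supseteq\mathbf{KT}+\Box\Box p\to\Box\Box\Box p$ with the finite model property such that $\KFrlf(L)\simeq\Cont(G_0)$.
\end{itemize}
\end{theorem}

\begin{proof}
Number the twelve relations so that $R_1=\rel{all}$. In every locally finite frame for $L_\mC$, the subframe generated by a point $x$ is $R_1(x)$, because this holds in the frames $F(c)$ and passes to their images.

(i) Let $L$ be the logic of the frames $W^d$, where $W$ ranges over the finite frames for $L_\mC$, including the empty one. In $W^d$, whatever is reachable is reachable within $2k+4$ steps. By Lemmas~\ref{lem:JF} and~\ref{lem:sim}(i), the finite rooted frames for $L$ are $\{\tau\}$ and the frames $V^d$, with $V$ a finite rooted frame for $L_\mC$.

Hence, in a locally finite frame for $L$, each point reaches exactly one point $s$ without successors. The points that reach $s$ form a generated subframe $W_s^d$, where $W_s\in\KFrlf(L_\mC)$ is carried by the points at distance $1$ from $s$. So the locally finite frames for $L$ are exactly the disjoint unions of frames $W^d$ with $W\in\KFrlf(L_\mC)$. By Lemma~\ref{lem:sim}(i), their p-morphisms are the morphisms of families. Now apply Theorem~\ref{thm:main}.

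(ii) Let $\mC$ be as in the proof of Theorem~\ref{thm:groups}. Since all arrows are in $\mE$, the relation $R_1$ is total on each rooted frame in $\KFrlf(L_\mC)$. Every object of that category is therefore a disjoint union of rooted frames, and these correspond to the transitive $G$-sets.

Let $L$ be the logic of the frames $V^r$, with $V$ a finite rooted frame for $L_\mC$. These frames are reflexive, and in them whatever is reachable is reachable in two steps. So $L$ contains the two axioms. By Lemmas~\ref{lem:JF} and~\ref{lem:sim}(ii), a locally finite frame validates $L$ iff each point generates either a reflexive singleton, which we call a \emph{sink}, or some $V^r$. Two distinct generated subframes of the second kind meet at most in their sink, because $V^r$ is generated by any point other than $\infty$.

So such a frame amounts to a set of sinks together with a family of transitive $G$-sets, each attached to a sink. By Lemma~\ref{lem:sim}(ii), a p-morphism consists of a function on sinks and one choice for each member of the family. The member is either mapped equivariantly onto a member attached to the image of its sink, or collapsed to that image.

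This is also a description of $\Cont(G_0)$. The sinks of a $G_0$-set $Z$ are the elements of $0\cdot Z$, and each $G$-orbit $O$ outside $0\cdot Z$ is attached to the single element of $0\cdot O$.
\end{proof}

Nothing is lost in adjoining the zero. The transitive $G$-sets correspond to the objects of $\Cont(G_0)$ with exactly three subobjects, and $G$-maps correspond to the arrows between these that do not factor through the terminal object. So $\Cont(G_0)$ determines $\Cont(G)$. Any classification of the Barr exact logics above $\mathbf{KT}+\Box\Box p\to\Box\Box\Box p$, up to equivalence of their categories, therefore contains a classification of the toposes $\Cont(\Aut(M))$ for all the structures $M$ of Corollary~\ref{cor:omega}.

\section{Conclusions}

Barr exactness of locally finite Kripke frames, which is exceptional above \textbf{S4}, occurs in great variety among non-transitive logics. The resulting toposes include the basic ones of combinatorial homotopy theory and those of $G$-finite $\omega$-categorical structures. For presheaves on Eilenberg--Zilber categories and for actions of $G$-finite groups, we found necessary and sufficient conditions for being modal. All these toposes are thereby dual to categories of profinite modal algebras.

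We have not characterized all modal toposes. Even for actions of groups there is a gap between Theorem~\ref{thm:groups} and Proposition~\ref{prop:obstruction}, since $G$-finiteness is not necessary. For instance, the actions of the profinite completion of $\mathbb Z$ are the locally finite frames whose relation is the graph of a permutation, and these are the locally finite frames for a logic with two mutually converse functional modalities.

Our logics are given by their finite frames, and we do not claim that they are finitely axiomatizable. It would be interesting to have a finitely axiomatized logic for simplicial sets or for nominal sets.

\section{Appendix}

This appendix contains the proofs of the two background lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:JF}]
Validity is preserved by generated subframes and p-morphic images, and it can be checked on rooted generated subframes. This gives one direction.

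For the other, let $V$ be a finite frame with root $v_0$ that validates $L$. Take a variable $q_v$ for each $v\in V$. Let $\delta$ say that exactly one $q_v$ holds and that, for all $v,w$ and $j$, the variable $q_v$ implies $\Diamond_jq_w$ if $vR_jw$, and implies $\neg\Diamond_jq_w$ otherwise. Let $\gamma$ be the conjunction of $q_{v_0}$ with all formulas obtained by prefixing at most $n$ boxes to $\delta$.

Then $\gamma$ is satisfiable in $V$, so $\neg\gamma\notin L$. Hence $\gamma$ holds at a point $x$ of a member of $\mathcal K$, under some valuation. By the hypothesis on $n$, the formula $\delta$ holds throughout the subframe generated by $x$. Sending each point of that subframe to the unique $v$ for which $q_v$ holds there defines a p-morphism to $V$. Its image contains $v_0$, so it is onto.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nec}]
A locally finite frame is the directed colimit of its finite generated subframes, and their inclusions are monic. If the frame is infinite, none of these inclusions is invertible. So finitely generated objects correspond to finite frames. There are countably many finite frames up to isomorphism, and each has finitely many endomorphisms. By Theorem~\ref{thm:DG}(ii), each also has finitely many quotients.

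Finally, in a topos a subobject of $Z$ is determined by its cokernel pair, which is a quotient of $Z+Z$. If $Z$ corresponds to a finite frame, then so does $Z+Z$. Hence $Z$ has finitely many subobjects.
\end{proof}

\end{document}
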